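\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spk}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ze}{{\bar 0}}
\newcommand{\un}{{\bar 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Bt}{\widetilde{B}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
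\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp Amitsur-Levitzki theorems for $\osp(1,2n)$]
{Sharp Amitsur-Levitzki theorems for the representations of the
orthosymplectic Lie superalgebra $\osp(1,2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gi\'e, Pinczon and Ushirobira proved that the defining representation of
$\osp(1,2n)$ satisfies the standard super identity of degree $4n+2$. We show
that in the irreducible representation attached to a partition $\lambda$ of
$m$, the least degree of such an identity is $m(4n+3-3m)+2$ as soon as
$n\geq 3m-4$. For every $n$ and $\lambda$, it is at most $2\lambda_1+2n^2+2$,
with equality for generic $\lambda$. We also confirm their conjecture on the
other simple Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Amitsur and Levitzki \cite{AL} found the least degree of a standard identity
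for matrices:

\medskip

{\bf\em Theorem:} The sum
$\sum_{\sigma\in\Sk_k}\sgn(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(k)}$
vanishes for all $a_1,\dots,a_k\in\gl(n)$ if and only if $k\geq 2n$.

\medskip

Kostant explained this identity by Lie algebra cohomology \cite{K58}. He later
showed that a completely reducible representation $\pi$ of a reductive Lie
algebra satisfies the standard identity of degree $2\varepsilon$ whenever
$\pi(e)^\varepsilon=0$ for all nilpotent $e$ \cite{K81}. Rosset \cite{Ros}
deduced the theorem from the nilpotency of one matrix with anticommuting
entries. His point of view has since led to trace identities refining the
theorem for the classical matrix spaces \cite{BPS,Dol,Itoh}, and it is closely
related to the description of the adjoint covariants in the exterior algebra
of a simple Lie algebra \cite{DPP}.

For homogeneous operators $a_1,\dots,a_k$ on a superspace, the standard super
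polynomial is
\[
\Ac_k(a_1,\dots,a_k):=\sum_{\sigma\in\Sk_k}\sgn(\sigma)(-1)^{K(\sigma)}
a_{\sigma(1)}\cdots a_{\sigma(k)},
\]
where $K(\sigma)$ counts the inversions of $\sigma$ among the odd arguments.
Gi\'e, Pinczon and Ushirobira \cite{GPU} proved that $\Ac_{4n+2}$ vanishes on
$\osp(1,2n)$ in its defining representation (see \cite{LL} for a later account
of identities of this kind). They noted that $\Ac_{4n+1}\neq0$ for $n=1,2$ and
left the general case open. They also conjectured that $\osp(1,2n)$ is the only
series of classical simple Lie superalgebras with such an identity. We know of
no later progress on these questions, and of no counterpart to Kostant's
theorem for the other representations of $\osp(1,2n)$.

Our aim is to treat all the finite-dimensional representations, and to find
exact degrees. For a representation $(\pi,M)$ of a Lie superalgebra $\g$, let
$d(M)$ be the least $k$ such that $\Ac_k$ vanishes on $\pi(\g)$. The
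finite-dimensional representations of $\osp(1,2n)$ are direct sums of
irreducible ones $V(\lambda)$, indexed by the partitions
$\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$. Our main results are the
following two theorems.

\medskip

{\bf THEOREM A:} If $\lambda$ is a partition of $m\geq1$ and $n\geq 3m-4$, then
\[ d(V(\lambda))=m(4n+3-3m)+2. \]

{\bf THEOREM B:} For every $n\geq1$ and every $\lambda$,
\[ d(V(\lambda))\leq 2\lambda_1+2n^2+2. \]
Equality holds for all $\lambda$ outside the zero set of a nonzero polynomial
in $\lambda_1,\dots,\lambda_n$.

\medskip

The case $m=1$ of Theorem A contains the theorem of \cite{GPU} and shows that
$4n+2$ is the least degree for every $n$. The case $\lambda=(2)$ gives the
degree $8n-4$ for the adjoint representation when $n\geq2$. Note that the
answer depends only on the number of boxes of $\lambda$. The identity of
Theorem A holds on the whole $m$-th tensor power of the defining
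representation, hence for $\spk(2n)$ acting on $(\CC^{2n})^{\otimes m}$. For
$m\geq2$, its degree is smaller than the degree $m(4n-2)+2$ given there by
Kostant's theorem.

The conjecture is an easier matter. It follows from the argument given for
$\gl(p,q)$ in \cite{GPU} and an inspection of Kac's list:

\medskip

{\bf THEOREM C:} Let $\g$ be a finite-dimensional simple Lie superalgebra with
$\g_\un\neq0$. If a nontrivial representation of $\g$ satisfies a standard
super identity, then $\g\simeq\osp(1,2n)$ for some $n$.

\medskip

The proofs use neither cohomology nor the theorem of \cite{GPU}. Following
Rosset, we regard $d(M)$ as the nilpotency index of a generic odd element. We
bring this element to a normal form in which the relevant matrix coefficients
contain at most one odd invariant each, whereas $n$ odd invariants are needed
to reach the top of the Grassmann algebra. This count gives Theorem B and the
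lower bound in Theorem A. The upper bound in Theorem A comes from a quadratic
tensor identity. Two other devices are borrowed: the derivation of
Cayley-Hamilton identities by partial traces of an antisymmetrizer, due to
Razmyslov and Procesi \cite{Raz,Pro}, and the study of an algebra through
symmetric polynomials vanishing on diagonals, as in Feigin and Stoyanovsky
\cite{FS}.

\section{Notations}

\subsection{Standard super identities and odd elements}

The ground field is $\CC$, and the sign rule is in force throughout. If $R$ is
a supercommutative algebra and $M$ a superspace, $M_R$ denotes the right
$R$-module $M\otimes R$, graded by total parity. Representations and bilinear
forms are extended $R$-linearly. A vector is \emph{generic} if its coordinates
are new free supercommuting variables.

\begin{lem}\label{rosset}
The polynomial $\Ac_k$ vanishes on $\pi(\g)$ if and only if $\pi(X)^k=0$ for
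every $R$ and every odd $X\in\g_R$. In particular, it vanishes for all
$k\geq d(M)$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_k\in\g$ be homogeneous, let $\xi_i\in R$ have parity opposite
to $a_i$, and put $Z_i=\pi(a_i)\xi_i$. The sign rule gives
\[
\sum_{\sigma\in\Sk_k}Z_{\sigma(1)}\cdots Z_{\sigma(k)}
=\pm\Ac_k(\pi(a_1),\dots,\pi(a_k))\,\xi_1\cdots\xi_k .
\]
Every $\pi(X)^k$ is a linear combination of such sums. Conversely, if the
$\xi_i$ are free, this sum is the multilinear part of $(\sum Z_i)^k$.
\end{proof}

\subsection{Partial super traces}

Let $V$ be a finite-dimensional superspace. The group $\Sk_r$ acts on
$V^{\otimes r}$, and $s_{ab}$ denotes a transposition. Put
$\Alt_r=\sum\sgn(\sigma)\sigma$ and $\Lambda^rV=\Alt_r(V^{\otimes r})$. For
$Z\in\End(V)_R$, write $Z_a$ for $Z$ acting on the $a$-th factor. If $Z$ is
even, the partial super trace over the $r$-th factor sends $Z_r$ to $\str(Z)$,
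and $Z_rs_{ar}$ to $Z_a$ for $a<r$. Set
\[
p_{K,r}(Z)=\sum_{\substack{i_1+\dots+i_r=K\\ i_1,\dots,i_r\geq1}}
Z_1^{i_1}\cdots Z_r^{i_r}.
\]

\begin{lem}\label{partial}
Let $Z$ be even, with $\str(Z^i)=0$ for all $i\geq1$, and let $1\leq r\leq K$.
The partial super trace of $Z^{\otimes K}\Alt_K$ over the last $K-r$ factors is
$(-1)^{K-r}(K-r)!\,p_{K,r}(Z)\Alt_r$.
\end{lem}

\begin{proof}
We have $Z^{\otimes K}=p_{K,K}(Z)$ and
$\Alt_r=(1-\sum_{a<r}s_{ar})\Alt_{r-1}$. Take the super trace of
$p_{K,r}(Z)\Alt_r$ over the last factor. The term $1$ contributes zero, and the
term $s_{ar}$ replaces $Z_r$ by $Z_a$. A monomial with exponents
$j_1,\dots,j_{r-1}$ arises in $\sum_a(j_a-1)=K-r+1$ ways. So the result is
$-(K-r+1)\,p_{K,r-1}(Z)\Alt_{r-1}$.
\end{proof}

\section{Orthosymplectic Lie superalgebras}

Until the end of Section \ref{secB}, $\g=\osp(1,2n)$ with $n\geq1$.

\subsection{Representations}

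It is convenient to declare the symplectic part of the defining representation
$V$ to be even; a change of parity does not affect $d(M)$. Thus
\[
V_\ze=\CC e_0\oplus\CC e_2\oplus W,\qquad V_\un=\CC e_1,\qquad
\la e_0,e_2\ra=1,\qquad \la e_1,e_1\ra=-1,
\]
where the even form $\la\,,\ra$ is symplectic on $V_\ze$, and $W$, of dimension
$2n-2$, is orthogonal to the $e_i$. Then $\g$ consists of the skew-adjoint
operators. We have $\g_\ze=\spk(V_\ze)$, and $\g_\un$ consists of the operators
$x_u$, $u\in V_\ze$, given by $x_ue_1=u$ and $x_uv=e_1\la v,u\ra$ for
$v\in V_\ze$.

Let $\psi,\chi$ be generic odd vectors. The coefficients of $\psi^{\otimes r}$
span $\Lambda^rV$, on which the form is nondegenerate. Hence, for even
$Z\in\End(V)_R$,
\begin{equation}\label{polar}
\text{the coefficients of }\la\chi,Z\psi\ra^r
\text{ and the entries of }Z^{\otimes r}\Alt_r\text{ have the same span.}
\end{equation}

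The weights of $V$ are $0,\pm\delta_1,\dots,\pm\delta_n$. We take $e_0$ and
$e_2$ of weights $\delta_1$ and $-\delta_1$. Finite-dimensional $\g$-modules
are completely reducible \cite{DH}. Up to parity, the irreducible ones are the
$V(\lambda)$, of highest weight $\sum\lambda_i\delta_i$ \cite{Kac}. We write
$|\lambda|=\sum\lambda_i$.

\begin{lem}\label{reps}
Let $m=|\lambda|$.
\begin{itemize}
\item[(1)] $V(\lambda)$ embeds in a tensor product of $\lambda_1$ exterior
powers of $V$, contained in $V^{\otimes m}$.
\item[(2)] Every constituent $V(\mu)$ of a tensor product of $\ell$ exterior
powers has $\mu_1\leq\ell$.
\item[(3)] Every constituent $V(\mu)$ of the $\Sk_m$-isotypic component of type
$\lambda$ of $V^{\otimes m}$ has $\mu=\lambda$ or $|\mu|<m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U\subset V_\ze$ be the sum of the weight spaces
$\delta_1,\dots,\delta_n$. The weights of $V^{\otimes m}$ have coordinate sum
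at most $m$, with equality exactly on $U^{\otimes m}$. So a vector of
$U^{\otimes m}$ is a highest weight vector for $\g$ if and only if it is one
for $\gl(U)$. Assertion (1) follows by taking one exterior power for each
column of $\lambda$, and (3) follows from Schur-Weyl duality for $\gl(U)$. For
(2), the $\delta_1$-coordinate of a weight of $\Lambda^rV$ is at most $1$.
\end{proof}

\subsection{A normal form for odd elements}

Let $x=x_{e_2}$, let $\sk\subset\g_\ze$ be the annihilator of $e_0$, and let
$E$ be the Grassmann algebra of $\sk^*$. From now on, $X\in\g_E$ denotes the
sum of $x$ and the generic odd element of $\sk_E$. Explicitly,
\begin{equation}\label{normal}
Xe_0=e_1,\quad Xe_1=e_2,\quad Xe_2=\eta+e_0\theta,\quad
Xw=Aw+e_0\la\eta,w\ra\quad(w\in W),
\end{equation}
where $\theta$ and the coordinates of $\eta\in W_E$ and $A\in\spk(W)_E$ are the
odd generators of $E$. We put $Y=X^2=\frac12[X,X]\in\g_E$.

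\begin{prop}\label{slice}
For every finite-dimensional $(\pi,M)$, the number $d(M)$ is the least $k$ such
that $\pi(X)^k=0$.
\end{prop}

\begin{proof}
By Lemma \ref{rosset}, it suffices to show that $\pi(X)^k=0$ implies the same
relation for the generic odd element of $\g$. We have $[\g_\ze,x]=\g_\un$. The
map $u\mapsto[x_u,x]e_0=u+e_2\la e_0,u\ra$ is bijective on $V_\ze$, so
$\g_\ze=[\g_\un,x]\oplus\sk$. Hence $\g=[\g,x]\oplus\sk$.

Let $R$ be the Grassmann algebra of $\g_\ze^*$, $\mk$ its maximal ideal and $N$
the generic odd element of $(\g_\ze)_R$. An odd element of
$x+\sk\otimes\mk+\g\otimes\mk^i$, with $i\geq1$, lies in
$x+\sk\otimes\mk+[b,x]$ for some even $b\in\g\otimes\mk^i$. Applying
$\exp(-\ad b)$ moves it into $x+\sk\otimes\mk+\g\otimes\mk^{i+1}$. Since $\mk$
is nilpotent, $x+N$ is conjugate to an odd element of $x+\sk\otimes\mk$, that
is, to a specialization of $X$. So $\pi(x+N)^k=0$.

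The group $\Sp(V_\ze)$ acts on $M$ and is transitive on $\g_\un\setminus\{0\}$.
Therefore $\pi(x_u+N)^k=0$ for all $u\neq0$, hence identically in $u$.
\end{proof}

\subsection{Invariants}

Put $\phi=\la e_0,\cdot\,\ra$. By \eqref{normal}, $e_i=X^ie_0$, and the
coordinate along $e_i$ is the form $\phi X^{2-i}$. So the orthogonal projection
$P$ onto $W$ satisfies
\begin{equation}\label{proj}
1-P=e_0\,\phi X^2+Xe_0\,\phi X+X^2e_0\,\phi .
\end{equation}
We call \emph{letters} the following $\Sp(W)$-invariant elements of $E$:
\[
\theta,\qquad w_j=\la\eta,A^j\eta\ra\quad(j\geq0),\qquad
T_j=\tr(A^j)\quad(j\text{ odd}).
\]
The letters $w_{2j}$ are even and the others are odd. Set $c_j=\phi X^je_0$.

\begin{lem}\label{moments}
One has
\begin{equation}\label{gen}
\sum_{j\geq0}c_jz^j=z^2(1-L)^{-1},\qquad\text{where }
L=z^3\theta+\sum_{j\geq0}z^{j+4}w_j .
\end{equation}
Both $c_j$ and $\str(X^j)$ are linear combinations of monomials in the letters
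having no odd letter if $j$ is even, and exactly one if $j$ is odd. Moreover
$\str(Y^i)=0$ for $i\geq1$.
\end{lem}

\begin{proof}
In \eqref{normal}, one goes from $e_0$ to $e_2$ in two steps. A first return to
$e_2$ takes either $3$ steps, with coefficient $\theta$, or $j+4$ steps, with
coefficient $w_j$. This gives \eqref{gen}. Split $L=L_\ze+L_\un$ according to
parity. As $L_\un^2=0$,
\[ (1-L)^{-1}=(1-L_\ze)^{-1}+L_\un(1-L_\ze)^{-2}, \]
which proves the assertion on $c_j$.

Since $X$ is odd, $\str(X\cdot X^{2i-1})=-\str(X^{2i-1}\cdot X)$, so
$\str(Y^i)=0$. Now let $j$ be odd. The diagonal entries of $X^j$ at
$e_0,e_1,e_2$ all equal $c_{j+2}$, and on $W$,
\[ PX^jP=A^j+\sum_{a+b+k=j-2}A^a\eta\,c_k\la\eta,A^b\,\cdot\,\ra . \]
The trace of this operator is $T_j+\sum\pm c_kw_{a+b}$. Its monomials are odd
and have at most two odd letters, hence exactly one.
\end{proof}

Let $\int\colon E\to\CC$ be the coefficient along a generator of the top
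exterior power. This form is $\Sp(W)$-invariant, and $(a,b)\mapsto\int ab$ is
nondegenerate.

\begin{lem}\label{top}
Let $\mu$ be a monomial in the letters.
\begin{itemize}
\item[(1)] If $\int\mu\neq0$, then $\mu$ has at least $n$ odd letters.
\item[(2)] If $\mu$ contains no $T_j$, then $\int\mu\neq0$ if and only if $\mu$
is $\theta w_3w_7\cdots w_{4n-5}$, up to the order of the factors.
\end{itemize}
\end{lem}

\begin{proof}
Put $r=n-1$. We first recall a classical fact (compare \cite{K58,Dol,Itoh}).
For $j>0$, the trace $\tr(A^j)$ vanishes if $j$ is even, if $j\equiv1\pmod 4$
(then $A^j$ is skew-adjoint), and if $j\geq4r$ (by \cite{AL}). By the first
fundamental theorem for $\Sp(W)$ \cite{Weyl}, the top exterior power of
$\spk(W)^*$ is spanned by a product of traces. Since
$3+7+\dots+(4r-1)=\dim\spk(W)$, this product can only be $T_3T_7\cdots T_{4r-1}$.

If $\int\mu\neq0$, then $\mu$ contains $\theta$ once and exactly $r$ letters
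$w_{j_1},\dots,w_{j_r}$. A product $\eta_{a_1}\cdots\eta_{a_{2r}}$ is a fixed
nonzero multiple of $\eta_1\cdots\eta_{2r}$ times the Pfaffian of
$(\omega^{a_ia_k})$, where $(\omega^{ab})$ is the inverse matrix of the form on
$W$. So the coefficient of $\eta_1\cdots\eta_{2r}$ in $w_{j_1}\cdots w_{j_r}$
is, up to a nonzero factor, a signed sum over the perfect matchings of the $2r$
occurrences of $\eta$. A matching arranges the $w_{j_a}$ in cycles. The adjoint
of $A^j$ is $\pm A^j$, so a cycle contributes $\pm\tr(A^j)$, where $j$ is the
sum of its indices.

To reach the top degree in $A$, we need $r$ traces of odd powers. Each is a
letter $T_j$ or comes from a cycle containing an odd letter. Counting $\theta$,
we get (1). In the absence of letters $T_j$, there must be $r$ cycles. Only one
matching has this property, and it contributes $\pm\prod_a\tr(A^{j_a})$. This
gives (2).
\end{proof}

We normalize $\int\theta w_3\cdots w_{4n-5}=1$. This monomial can occur in a
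product of $n$ factors $c_j$ only if each factor supplies exactly one letter.
So \eqref{gen} gives
\begin{equation}\label{socle}
\int c_{j_1}\cdots c_{j_n}=
\begin{cases}
\sgn(\sigma)&\text{if $j_a=4\sigma(a)+1$ for all $a$, with }\sigma\in\Sk_n,\\
0&\text{if there is no such }\sigma .
\end{cases}
\end{equation}
In particular $c_{4n+1}\neq0$, which already shows that $d(V)\geq4n+2$.

\section{Super identities in $V$ and $V\otimes V$}

On a tensor power of $V$, the operators $X_a$ anticommute for distinct $a$, and
the $Y_a=X_a^2$ commute with all of them.

\begin{thm}\label{quad}
One has $Y^{2n+1}=0$. Moreover, if $G(t)=\sum_{i=0}^{2n}t^iY^i$, then
$G(t)\otimes G(t)$ and $G(t)\otimes G(-t)$ have degree at most $2n+1$ in $t$.
\end{thm}

\begin{proof}
Let $\psi,\chi$ be generic odd vectors, and let $a,b$ be their coordinates
along $e_1$, which are even variables. The form is symmetric on odd vectors and
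$Y$ is skew-adjoint, so $\la\psi,Y\psi\ra=0$. Hence
\[ a\la\chi,Y\psi\ra=\la\chi a-\psi b,Y\psi\ra . \]
The vector $\chi a-\psi b$ has no component along $e_1$. The right side thus
lies in an ideal generated by $2n$ odd elements, and its $(2n+1)$-st power is
zero. As $a$ is not a zero divisor, $\la\chi,Y\psi\ra^{2n+1}=0$. By
\eqref{polar}, $Y^{\otimes(2n+1)}\Alt_{2n+1}=0$.

Apply Lemma \ref{partial} with $K=2n+1$. The case $r=1$ gives $Y^{2n+1}=0$. Put
$h_K=\sum_{i+j=K}Y_1^iY_2^j$, $h=h_{2n+1}$ and $s=s_{12}$. The case $r=2$ gives
$hs=h$. Therefore
\[ X_1h=hX_1=hsX_1=hX_2s=X_2hs=X_2h, \]
and $(Y_1+Y_2)h=(X_1-X_2)^2h=0$. Since $Y^{2n+1}=0$, we have
$Y_1h_K=Y_2h_K=h_{K+1}$ for $K\geq2n$. It follows that $h_K=0$ for all
$K\geq2n+2$.

Finally, $Y^j$ is self-adjoint for even $j$ and skew-adjoint for odd $j$. In
the relation $\sum_{i+j=K}Y^i\otimes Y^j=0$, the terms with $j$ even and those
with $j$ odd therefore cancel separately. This gives the assertion on
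$G(t)\otimes G(-t)$.
\end{proof}

\section{The Amitsur-Levitzki theorem in large rank}

Put $\kappa(m)=2nm-\frac32m(m-1)$. Theorem A is contained in the following
statement.

\begin{thm}\label{thmA}
Let $|\lambda|=m\geq1$ and $n\geq3m-4$. Then
$d(V(\lambda))=d(V^{\otimes m})=2\kappa(m)+2$.
\end{thm}

On $V^{\otimes m}$, the element $X$ acts by $D=X_1+\dots+X_m$, and
$D^2=Y_1+\dots+Y_m$. We need one lemma for each inequality.

\begin{lem}\label{upperA}
If $n\geq3m-4$, every homogeneous symmetric polynomial of degree $k>\kappa(m)$
in $Y_1,\dots,Y_m$ is zero. In particular, $D^{2\kappa(m)+2}=0$.
\end{lem}

\begin{proof}
The symmetric polynomials of degree $k$ in the $Y_a$ are spanned by the
coefficients of total degree $k$ of
\[ \sum_{\sigma\in\Sk_m}G(t_{\sigma(1)})\otimes\dots\otimes G(t_{\sigma(m)}). \]
Suppose that one of them is nonzero. Applying a $\CC$-linear form to the part
of degree $k$, we obtain a nonzero symmetric polynomial
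$Q\in\CC[t_1,\dots,t_m]$, homogeneous of degree $k$. Take $p\geq0$ maximal such
that, for some choice of signs,
\[ Q'=Q(u_1,\pm u_1,\dots,u_p,\pm u_p,t_1,\dots,t_q)\neq0,\qquad q=m-2p. \]
By Theorem \ref{quad}, $Q'$ has degree at most $2n+1$ in each $u_a$ and at most
$2n$ in each $t_a$.

By maximality, $Q'$ vanishes on the hyperplanes $t_a=\pm t_b$, $a\neq b$. Being
symmetric in the $t_a$, it is divisible by
$\prod_{a<b}(t_a-t_b)^2(t_a+t_b)$. This product has degree $3(q-1)$ in each
variable and total degree $\frac32q(q-1)$. Hence
\[
k\leq p(2n+1)+\tfrac32q(q-1)+q\bigl(2n-3(q-1)\bigr)=p(2n+1)+\kappa(q).
\]
For $j\leq m-2$, the assumption gives $n\geq3j+2$, so
$\kappa(j+2)-\kappa(j)=4n-6j-3\geq2n+1$. Thus $k\leq\kappa(m)$.
\end{proof}

\begin{lem}\label{lowerA}
Let $1\leq m\leq n$ and $\Delta=\prod_{a<b}(Y_a-Y_b)$. Then
$D^{2\kappa(m)+1}\Delta\,e_0^{\otimes m}\neq0$.
\end{lem}

\begin{proof}
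Write $\kappa=\kappa(m)$. Define a linear form on $(V^{\otimes m})_E$ by
\[ J(v)=\int c_5c_9\cdots c_{4(n-m)+1}\;\phi^{\otimes m}(v). \]
We have
$\phi^{\otimes m}(X_1^{j_1}\cdots X_m^{j_m}e_0^{\otimes m})=c_{j_1}\cdots c_{j_m}$.
By \eqref{socle}, $J$ kills such a vector as soon as one $j_a$ is even.
Expanding one factor $D$, we find
\[
J\bigl(X_2\cdots X_m\,D^{2\kappa+1}\Delta\,e_0^{\otimes m}\bigr)
=\pm J\bigl(X_1\cdots X_m\,(Y_1+\dots+Y_m)^{\kappa}\Delta\,e_0^{\otimes m}\bigr).
\]
Put $l_a=2(n-a+1)$ for $1\leq a\leq m$, so that $\sum l_a=\kappa+\binom m2$. The
polynomial $(y_1+\dots+y_m)^\kappa\prod_{a<b}(y_a-y_b)$ is alternating. By
\eqref{socle}, the right side is therefore $\pm m!$ times its coefficient of
$y_1^{l_1}\cdots y_m^{l_m}$. By Frobenius' formula, this coefficient is
\[ \frac{\kappa!}{l_1!\cdots l_m!}\prod_{a<b}(l_a-l_b)\neq0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
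Proposition \ref{slice} and Lemmas \ref{reps} and \ref{upperA} give
$d(V(\lambda))\leq d(V^{\otimes m})\leq2\kappa(m)+2$.

The assumption implies $m\leq n$. Choose a tableau of shape $\lambda$, and let
$\Delta_\lambda$ be the product of the $Y_a-Y_b$ over the pairs $a<b$ lying in
a common column. The corresponding Specht polynomial generates the irreducible
$\Sk_m$-module of type $\lambda$, and $e_0^{\otimes m}$ is $\Sk_m$-invariant.
So $\Delta_\lambda e_0^{\otimes m}\in M_E$, where $M$ is the isotypic component
of type $\lambda$ of $V^{\otimes m}$. Since $\Delta_\lambda$ divides $\Delta$
and $D$ commutes with the $Y_a$, Lemma \ref{lowerA} shows that
$D^{2\kappa(m)+1}\Delta_\lambda e_0^{\otimes m}\neq0$. Thus some constituent
$V(\mu)$ of $M$ has $d(V(\mu))\geq2\kappa(m)+2$.

For $1\leq j\leq m$ we have $\kappa(j)-\kappa(j-1)=2n-3(j-1)>0$. If $|\mu|<m$,
the upper bound would give $d(V(\mu))\leq2\kappa(|\mu|)+2<2\kappa(m)+2$. So
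$\mu=\lambda$ by Lemma \ref{reps}(3).
\end{proof}

\section{The Amitsur-Levitzki theorem in arbitrary rank}\label{secB}

We now prove Theorem B, in a slightly more precise form.

\begin{thm}\label{thmB}
Let $n\geq1$.
\begin{itemize}
\item[(1)] For every $\lambda$, one has $d(V(\lambda))\leq2\lambda_1+2n^2+2$.
\item[(2)] For every $\ell\geq n$, equality holds for some $\lambda$ with
$\lambda_1=\ell$.
\item[(3)] There is a nonzero polynomial $H$ in $n$ variables such that
equality holds whenever $H(\lambda)\neq0$.
\end{itemize}
\end{thm}

Assertion (1) says that $e^{t\pi(Y)}$ has degree at most $\lambda_1+n^2$ in
$t$. We shall write its entries as $t^{\lambda_1}$ times elements of an algebra
in which the degree never exceeds $n^2$.

\subsection{An algebra of bounded degree}

We grade $E[t,t^{-1}]$ by \emph{level}: the variables $\theta$, $\eta_a$,
$A_{ab}$, $t$ have levels $3$, $2$, $1$, $-2$. Then $c_j$ has level $j-2$ and
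$\str(X^j)$ has level $j$. The top exterior power in $E$ has level
\[ 3+2(2n-2)+(n-1)(2n-1)=2n^2+n. \]
Let $\Fc$ be the span of those products $t^j\mu$, with $\mu$ a monomial in the
letters, whose level is at least the number of odd letters of $\mu$. It is a
subalgebra containing $t^{-1}$. If such a product has $\int\mu\neq0$, then
$2n^2+n-2j\geq n$ by Lemma \ref{top}(1). Consequently,
\begin{equation}\label{Fdeg}
\deg_t\int b\leq n^2\qquad\text{for all }b\in\Fc .
\end{equation}

If $B$ is an even operator such that $\phi Be_0$ is invertible, we form the
Schur complement
\[ \Bt=B-Be_0\,(\phi Be_0)^{-1}\phi B . \]
Thus $\Bt u$ is the only vector of the form $B(u-e_0c)$ killed by $\phi$. In
particular $\Bt e_0=0$ and $\phi\Bt=0$.

We apply this to $C=\tanh(tY/2)$, an odd polynomial in the nilpotent operator
$tY$. The element $f=\phi Ce_0$ is $t/2$ plus a nilpotent multiple of $t$. By
Lemma \ref{moments}, $t/f$ is a polynomial of level $0$ in $t$ and the even
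letters. So $t/f\in\Fc$, and $\Ct$ is defined. Both $C$ and $\Ct$ are
skew-adjoint.

\begin{lem}\label{words}
For every word $\Omega$ in $X$ and $\Ct$, the following elements lie in $\Fc$:
\[
\phi\Omega e_0,\quad t^{-1}\phi C\Omega e_0,\quad t^{-1}\phi\Omega Ce_0,\quad
t^{-2}\phi C\Omega Ce_0,\quad \str(\Omega).
\]
\end{lem}

\begin{proof}
Let $X$ occur $i$ times in $\Omega$. Replace each $\Ct$ by
$C-Ce_0f^{-1}\phi C$ and expand. Since $C$ commutes with $X$, each term is a
product of factors $f^{-1}$, $\phi X^aC^be_0$ or $\str(X^aC^b)$, in which the
exponents $a$ add up to $i$. It follows that the five elements have levels
$i-2$, $i$, $i$, $i+2$, $i$. By Lemma \ref{moments}, a factor supplies one odd
letter if $a$ is odd and none otherwise. So there are at most $i$ odd letters,
and the last four elements lie in $\Fc$.

For $\phi\Omega e_0$, we must lower this count to $i-2$. The element is zero
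unless $i\geq2$ and
\[ \Omega=X\Ct^{a_1}X\cdots X\Ct^{a_{i-1}}X . \]
A term in which two occurrences of $X$ lie in the same factor has at most $i-2$
odd letters. This settles the case where some $a_j$ is zero.

For the other case, let $z$ be a formal variable and $B_z=C(1-zC)^{-1}$. If
$u'=\Bt_zu=B_z(u-e_0c)$, then $u'=C(u+zu'-e_0c)$ and $\phi u'=0$, so
$u'=\Ct(u+zu')$. Hence $\Bt_z=\sum_{a\geq1}z^{a-1}\Ct^a$, and $\phi\Omega e_0$
is a coefficient of the power series
\[ \phi X\Bt_{z_1}X\cdots X\Bt_{z_{i-1}}Xe_0 . \]
Expand each $\Bt_z$ by its definition. The series $(\phi B_ze_0)^{-1}$ involves
even letters only. In all terms but one, two occurrences of $X$ lie in the same
factor. With $\gamma(z)=\phi XB_ze_0$, the remaining term is a multiple of
\[
\gamma(z_1)\Bigl(\prod_{j=1}^{i-2}\phi XB_{z_j}B_{z_{j+1}}e_0\Bigr)
\gamma(z_{i-1}).
\]
Now $(z-z')B_zB_{z'}=B_z-B_{z'}$. After multiplication by
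$\prod_j(z_j-z_{j+1})$, which is not a zero divisor, this expression becomes a
product of $i$ linear combinations of the $i-1$ odd elements $\gamma(z_j)$. It
is therefore zero.
\end{proof}

Put $\zeta=t^{-1}Ce_0$. Let $\Bc\subset E[t,t^{-1}]$ be the subalgebra
generated by $t^{-1}$, $t/f$ and the coordinates of $X$, $\Ct$ and $\zeta$. It
contains $E$.

\begin{lem}\label{Bdeg}
Every element of $\Bc$ has degree at most $n^2$ in $t$.
\end{lem}

\begin{proof}
The tensors $X$, $\Ct$, $\zeta$ are invariant under the simultaneous action of
$\Sp(W)$ on $V$ and $E$. Their coordinates thus group into scalars, vectors and
matrices for $\Sp(W)$. By complete reducibility and the first fundamental
theorem \cite{Weyl}, the algebra of invariants of $\Bc$ is generated by the
scalars and the connected complete contractions of these vectors and matrices.
Such a contraction is a chain or a cycle.

Recall that $X$ and $\Ct$ are skew-adjoint, that $e_i=X^ie_0$, that the
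coordinate along $e_i$ is $\phi X^{2-i}$, and that
$\la\zeta,\cdot\,\ra=-t^{-1}\phi C$. So every generator other than $t^{-1}$ and
$t/f$ has, up to sign, one of the five forms of Lemma \ref{words}, with
$\Omega$ a word in $X$, $\Ct$ and $P$. Eliminating $P$ by \eqref{proj} turns it
into a sum of products of elements of the same five forms, without $P$. Hence
the invariants of $\Bc$ lie in $\Fc$.

Since $\int$ is invariant, projection onto the invariants extends \eqref{Fdeg}
to all of $\Bc$. If $b=\sum b_jt^j\in\Bc$ and $j>n^2$, we get $\int ab_j=0$ for
every $a\in E$. So $b_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
For generic odd vectors $\psi$ and $\chi$,
\[
\la\chi,C\psi\ra=\la\chi,\Ct\psi\ra-t\,(t/f)\la\chi,\zeta\ra\la\zeta,\psi\ra .
\]
The last term has square zero, because $\la\chi,\zeta\ra$ is odd. So all powers
of $\la\chi,C\psi\ra$ have their coefficients in $\Bc+t\Bc=t\Bc$. By
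\eqref{polar}, the entries of $C^{\otimes K}\Alt_K$ lie in $t\Bc$ for every
$K$.

We have $e^{tY}=(1+C)(1-C)^{-1}=1+2Z$, with $Z=\sum_{i\geq1}C^i$. Moreover
$Z^{\otimes r}=\sum_Kp_{K,r}(C)$, and $\str(C^i)=0$ for $i\geq1$. By Lemma
\ref{partial}, the entries of $Z^{\otimes r}\Alt_r$ lie in $t\Bc$. Expanding
$(\la\chi,\psi\ra+2\la\chi,Z\psi\ra)^a$ and using \eqref{polar}, we see that
the entries of $e^{tY}$ acting on any $\Lambda^aV$ lie in $t\Bc$.

By Lemma \ref{reps}(1), the entries of $e^{t\pi(Y)}$ on $V(\lambda)$ lie in
$t^{\lambda_1}\Bc$. Lemma \ref{Bdeg} gives $\pi(Y)^{\lambda_1+n^2+1}=0$, and
Proposition \ref{slice} applies.
\end{proof}

\subsection{Equality}

Let $\tau$ be a new odd variable and $g=\exp(tY+\tau X)$. In a representation
$\pi$, this element acts by $(1+\tau\pi(X))e^{t\pi(Y)}$. Therefore
$\pi(X)^{2k+1}\neq0$ if and only if $\tau t^k$ occurs in some matrix
coefficient of $g$.

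\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Consider the product of $\ell$ exterior powers
\[
M=\Lambda^1V\otimes\Lambda^2V\otimes\dots\otimes\Lambda^nV
\otimes V^{\otimes(\ell-n)} .
\]
Let $\alpha_a=\phi g^ae_0$ and $\beta_a=\phi Xg^ae_0$ be the coordinates of
$g^ae_0$ along $e_2$ and $e_1$, and let $\epsilon$ be another odd variable.

Decomposing permutations into cycles, one sees that the partial super trace of
$g^{\otimes a}\Alt_a$ over the last $a-1$ factors is $\pm(a-1)!\,g^a$ plus a
combination of $g,\dots,g^{a-1}$ with even coefficients. So
$\beta_a+\epsilon\alpha_a$, corrected by a combination of the
$\beta_b+\epsilon\alpha_b$ with $b<a$, is a $\CC[\epsilon]$-linear combination
of entries of $g$ on $\Lambda^aV$. All these elements are odd, so the
corrections do not change $\prod_{a=1}^n(\beta_a+\epsilon\alpha_a)$. Taking the
coefficient of $\epsilon$, we find that
\[
\Psi=\alpha_1^{\ell-n}\sum_{a=1}^n(-1)^{a-1}\alpha_a\prod_{b\neq a}\beta_b
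\]
is a matrix coefficient of $g$ on $M$.

Put $F(t)=\sum_ic_{2i}t^i/i!$ and $\Gamma(t)=\sum_ic_{2i+1}t^i/i!$. Then
\[
\alpha_a=F(at)+a\tau\Gamma(at),\qquad \beta_a=\Gamma(at)-a\tau F'(at).
\]
In the coefficient of $\tau$ in $\Psi$, the terms in which $\tau$ comes from a
factor $\beta_b$ have only $n-2$ odd letters, so $\int$ kills them. Since
$\Gamma(t)^2=0$, the other terms add up to
\[
\Bigl(\frac{n(n+1)}2+\ell-n\Bigr)F(t)^{\ell-n}\,
\Gamma(t)\Gamma(2t)\cdots\Gamma(nt).
\]
By Lemma \ref{top}(2), we may replace $F(t)$ by $t$ under $\int$. By
\eqref{socle},
\[
\int\Gamma(t)\cdots\Gamma(nt)
=\det\Bigl(\frac{(at)^{2i}}{(2i)!}\Bigr)_{1\leq a,i\leq n},
\]
which is a nonzero multiple of $t^{n(n+1)}$ by Vandermonde's formula. So
$\tau t^{\ell+n^2}$ occurs in $\Psi$, and some constituent $V(\lambda)$ of $M$
has $d(V(\lambda))\geq2\ell+2n^2+2$. Lemma \ref{reps}(2) and assertion (1)
force $\lambda_1=\ell$ and equality.
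\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Let $v_\lambda$ be a highest weight vector of $V(\lambda)$, and $v_\lambda^*$
the corresponding coordinate in a weight basis. Let $h_0\in\Sp(V_\ze)$ fix
$e_0$ and $W$ and send $e_2$ to $e_2+e_0$. Let $N,N'$ be generic even elements
of $\g$, with formal coordinates, and put
\[
\Phi_\lambda=v_\lambda^*\bigl(h_0\,e^{N}g\,e^{N'}v_\lambda\bigr).
\]
By irreducibility and the Poincar\'e-Birkhoff-Witt theorem, the Taylor
coefficients of $e^{N'}v_\lambda$ span $V(\lambda)$, and those of
$v_\lambda^*h_0e^N$ span its dual. Fix a partition $\mu$ for which equality
holds. Then $\tau t^{\mu_1+n^2}$ occurs in $\Phi_\mu$, and no higher
$\tau t^k$ does. Truncate the formal variables at an order high enough to keep
this term. All the $\Phi_\lambda$ then lie in $R[t]$, for a fixed
finite-dimensional local algebra $R$.

Write $\Phi_i$ for $\Phi_{(1^i)}$, and put $a_i=\lambda_i-\lambda_{i+1}$, with
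$\lambda_{n+1}=0$. Realizing $v_\lambda$ as a tensor product of highest weight
vectors gives $\Phi_\lambda=\prod_i\Phi_i^{a_i}$. Modulo the maximal ideal of
$R$, the operator $h_0g$ fixes $W$ and sends $e_0$ to $(1+t)e_0+te_2$. So
$\Phi_i=(1+t)(1+\nu_i)$, with $\nu_i$ even and nilpotent in $R((t^{-1}))$.
Hence
\[
\Phi_\lambda=(1+t)^{\lambda_1}\Theta(\lambda),\qquad
\Theta(\lambda)=\prod_{i=1}^n\sum_{k\geq0}\binom{a_i}{k}\nu_i^k .
\]
The sums are finite, so the coefficient of $\tau t^{n^2}$ in $\Theta(\lambda)$
is a vector-valued polynomial in $\lambda$. It is nonzero at $\mu$. Let $H$ be
a nonzero coordinate of it. If $H(\lambda)\neq0$, the coefficient of $\tau$ in
$\Phi_\lambda$ has degree at least $\lambda_1+n^2$ in $t$, and so
$d(V(\lambda))\geq2\lambda_1+2n^2+2$.
\end{proof}

\begin{rem}
For $n=1$, Theorem \ref{thmB} gives $d(V(\lambda))=2\lambda_1+4$ for every
$\lambda\neq0$. By restriction to $\osp(1,2)$, it follows that
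$d(V(\lambda))\geq2\lambda_1+4$ for every $n$ and every $\lambda\neq0$. Some
condition on $n$ is needed in Theorem A, as $n=1$, $\lambda=(2)$ shows. Some
weights must be excluded from the equality in Theorem B, as $\lambda=(1)$,
$n\geq2$ shows. We have not made $H$ explicit, and for $n\geq2$ the exact value
of $d(V(\lambda))$ remains open when $n<3|\lambda|-4$ and $H(\lambda)=0$.
\end{rem}

\section{The other simple Lie superalgebras}

\begin{lem}\label{nonnil}
Let $\g$ be a finite-dimensional simple Lie superalgebra with $\g_\un\neq0$,
not isomorphic to any $\osp(1,2n)$. Then $\ad y$ is not nilpotent for some
$y\in\g_\un$.
\end{lem}

\begin{proof}
We go through Kac's classification \cite{Kac}, using
$2(\ad y)^2=\ad[y,y]$.

In types $A(m,n)$, $B(m,n)$ with $m>0$, $C(n)$, $D(m,n)$, $D(2,1;\alpha)$,
$F(4)$ and $G(3)$, there is an odd root $\beta\neq0$ such that $2\beta$ is not
a root. Choose root vectors $e_{\pm\beta}$ paired nontrivially by the invariant
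form, and let $y=e_\beta+e_{-\beta}$. In type $P(n)$, take the odd matrix with
blocks $E_{12}+E_{21}$ and $E_{12}-E_{21}$. In type $Q(n)$, where the blocks
have size at least $3$, take both blocks equal to $E_{11}-E_{22}$. In all these
cases, $[y,y]$ is a nonzero element of a Cartan subalgebra of $\g_\ze$ acting
diagonally on $\g$. As $\g$ has no center, $\ad[y,y]$ is not nilpotent.

The remaining algebras are of Cartan type. They consist of vector fields in odd
variables $\xi_1,\dots,\xi_n$, with $n\geq3$. Put
$b=\xi_2\partial_2-\xi_3\partial_3$. Take $y=\partial_1+\xi_1b$ in $W(n)$ and
$S(n)$, and $y=(1-\xi_1\cdots\xi_n)\partial_1+\xi_1b$ in $\widetilde S(n)$. In
$H(n)$, with orthonormal coordinates, take the field with Hamiltonian
$\xi_1+\xi_1\xi_2\xi_3$. Then $[y,y]$ vanishes at the origin. Its linear part
is $2b$ in the first three cases, and a nonzero multiple of
$\xi_2\partial_3-\xi_3\partial_2$ in the last. So it does not act nilpotently
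on the tangent space at the origin, which is the quotient of $\g$ by the fields
vanishing there.
\end{proof}

\begin{proof}[Proof of Theorem C]
A nontrivial representation $\pi$ of $\g$ is faithful. Suppose that $\Ac_k$
vanishes on $\pi(\g)$, and let $y\in\g_\un$. As observed in \cite{GPU},
$k!\,\pi(y)^k=\Ac_k(\pi(y),\dots,\pi(y))=0$. For $a\in\g$, the operator
$\pi((\ad y)^{2k}a)$ is a combination of the $\pi(y)^i\pi(a)\pi(y)^{2k-i}$, so
it is zero. Thus $\ad y$ is nilpotent for every odd $y$, and Lemma
\ref{nonnil} applies.
\end{proof}

\end{document}
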